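\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ll}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}

\subjclass[2020]{37F80, 37D35 (primary), 32H50 (secondary)}
\keywords{Equilibrium states, transfer operator, length-area method, repelling periodic points}

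\begin{document}

\title[Equilibrium states by lifting paths]{Equilibrium states of endomorphisms of $\P^k$:\\ a short proof by lifting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bianchi and Dinh on equilibrium states of holomorphic endomorphisms of $\P^k$. It covers the existence and uniqueness of the equilibrium state and of the conformal measure, K-mixing, mixing of all orders, and the equidistribution of preimages and of repelling periodic points. A length-area estimate for the lifts of a path yields a Harnack inequality for the transfer operator, and a volume estimate for inverse branches on a ball yields the periodic points. The proof uses no potentials of currents, no earlier equidistribution theorem and no Lyapunov exponents. It applies to all Dini continuous weights of oscillation less than $\log d$.
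\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\noindent
{\bf Notation.}
We write $\omega$ for the Fubini-Study form of $\P^k=\P^k(\C)$, with $\int\omega^k=1$, and scale the associated distance so that $\diam\P^k=1$. A \emph{standard chart at $x$} is the image of the usual affine chart under a unitary automorphism sending the origin to $x$. On the unit ball of such a chart, the Fubini-Study and Euclidean metrics are comparable, with constants depending only on $k$. On $\C^l$ we put $\beta:=\frac{i}{2\pi}\sum dz_j\wedge d\bar z_j$.

For a real function $g$ on $\P^k$, we let $\norm g$ be its sup norm and set
\[
\Omega(g):=\sup g-\inf g,\qquad
m(g,r):=\sup_{\dist(x,y)\le r}|g(x)-g(y)|,\qquad
S_ng:=\sum_{i=0}^{n-1}g\circ f^i .
\]
Here $f$ is the endomorphism under study. The integral of $g$ against a measure $\nu$ is $\sca{\nu,g}$, the constant function $1$ is $\1$, and $\lesssim$ means $\le$ up to a constant factor.

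The critical values of $f$ form a hypersurface $V$, and $V_\infty:=\bigcup_{i\ge0}f^i(V)$. An \emph{inverse branch} of $f^n$ on a ball $B$ is a holomorphic map $h\colon B\to\P^k$ with $f^n\circ h=\mathrm{id}$. Two distinct inverse branches of $f^n$ on $B$ have disjoint images. Sums over $f^{-n}(x)$ take multiplicities into account.

\section{Introduction and results}\label{s:intro}

Fix $k\ge1$ and a holomorphic endomorphism $f$ of $\P^k$ of algebraic degree $d\ge2$. Its measure of maximal entropy $\mu$ satisfies $f^*\mu=d^k\mu$, and $J:=\supp\mu$ is the \emph{small Julia set}, see \cite{DS10a}. As in \cite{BD23}, we assume that the local degrees of the iterates grow subexponentially:

\medskip\noindent
{\bf (A)}\hfill $\displaystyle\lim_{n\to\infty}\frac1n\log\max_{a\in\P^k}\deg(f^n,a)=0.$\hfill\mbox{}

\medskip\noindent
A continuous weight $\phi\colon\P^k\to\R$ is \emph{Dini continuous} if $\sum_{j\ge1}m(\phi,e^{-j})<\infty$. Since $m(\phi,\cdot)$ is monotone, we then have $\sum_j m(\phi,Ce^{-\delta j})<\infty$ for all $C,\delta>0$. The \emph{transfer operator} of $\phi$ acts on continuous functions by
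\[
\Ll g(x)=\Ll_\phi g(x):=\sum_{a\in f^{-1}(x)}e^{\phi(a)}g(a),
\qquad\text{so that}\qquad
\Ll^n g(x)=\sum_{a\in f^{-n}(x)}e^{S_n\phi(a)}g(a).
\]
We prove the following theorem.

\begin{theorem}\label{t:main}
Assume that $f$ satisfies {\bf (A)}, and let $\phi$ be a Dini continuous weight with $\Omega(\phi)<\log d$. Then there are a number $\lambda>0$, a continuous function $\rho>0$ on $\P^k$ and a probability measure $m_\phi$ with the following properties.
\begin{enumerate}
\item The measure $m_\phi$ is the only conformal measure of $\phi$. For every continuous $g$, the sequence $\lambda^{-n}\Ll^ng$ converges uniformly to $\sca{m_\phi,g}\rho$. In particular, for every $x\in\P^k$,
\[
\lambda^{-n}\sum_{a\in f^{-n}(x)}e^{S_n\phi(a)}\delta_a\longrightarrow\rho(x)\,m_\phi .
\]
\item The measure $\mu_\phi:=\rho\,m_\phi$ is the only equilibrium state of $\phi$, and $P(\phi)=\log\lambda$. It has support $J$, and it is K-mixing and mixing of all orders.
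\item There are sets $P_n\subset J$ of repelling periodic points of period $n$ such that
\[
\lambda^{-n}\sum_{y\in P_n}e^{S_n\phi(y)}\delta_y\longrightarrow\mu_\phi .
\]
\end{enumerate}
\end{theorem}

Here a \emph{conformal measure} is a probability measure which is an eigenvector of the dual operator $\Ll^*$. The \emph{pressure} $P(\phi)$ is the supremum of $\Ent_f(\nu)+\sca{\nu,\phi}$ over the invariant probability measures $\nu$, where $\Ent_f$ is the metric entropy. An \emph{equilibrium state} is a measure attaining this supremum. A point has period $n$ if it is fixed by $f^n$. The mixing properties are recalled in Section \ref{ss:mixing}.

Theorem \ref{t:main} is due to Bianchi and Dinh \cite[Theorem 1.1]{BD23} for $\log^q$-continuous weights with $q>2$, that is, when $m(\phi,r)\lesssim(1+|\log r|)^{-q}$. Such weights are Dini continuous as soon as $q>1$. Assertion (3) is the precise form of their statement on periodic points \cite[Theorem 4.10]{BD23}; as there, $P_n$ is not claimed to contain all the repelling points of period $n$. For H\"older weights, equilibrium states had been constructed by Denker-Urba\'nski \cite{DU91} and Przytycki \cite{Prz90} when $k=1$, and by Urba\'nski-Zdunik \cite{UZ13} in every dimension.

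The proof in \cite{BD23} approximates $\phi$ by smooth weights and estimates $dd^c$ of the corresponding iterates. It converts these estimates into regularity through comparison principles for potentials and the quantitative equidistribution theorem of \cite{DS10b}. The periodic points are then obtained from the positivity of the Lyapunov exponents and the natural extension. That method also leads to a spectral gap \cite{BD24}, which we do not address. None of these tools is needed for Theorem \ref{t:main}.

\medskip

Our argument runs as follows. Join two points $x$ and $y$ by a path. Its lifts pair the preimages of $x$ with those of $y$. The preimage under $f^j$ of the line through $x$ and $y$ has area $d^{(k-1)j}$. Hence, for a well chosen path in that line, all but about $d^{(k-1)j}$ of the $d^{kj}$ lifts are exponentially small. The condition $\Omega(\phi)<\log d$ makes the total weight of the other lifts summable in $j$. This gives a Harnack inequality, roughly
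\[
\Ll^ng(x)\le K\,\Ll^ng(y)+\eps\lambda^n\norm g\qquad\text{for } g\ge0 \text{ and } n\text{ large},
\]
where $\eps$ is arbitrarily small, $K$ depends on $\eps$, and $K$ is close to $1$ when $x$ is close to $y$. The boundedness, positivity and convergence of the iterates all follow from this one inequality. The same count, with a ball in place of the path, gives the periodic points.

Several ingredients come from earlier work. Bounding inverse branches by the area of preimages of lines is the idea of Briend-Duval \cite{BrD01}, after Lyubich \cite{Lyu83} in dimension 1. Lifts of paths underlie the coding trees of Przytycki-Urba\'nski-Zdunik \cite{PUZ89}, which Dupont \cite{Dup10,Dup12} extended to $\P^k$. The closest result to our Proposition \ref{p:path} is \cite[Theorem 4.1]{Dup12}. It does not assume {\bf (A)}, and bounds the proportion of large lifts by $d^{-\theta j}$ for $\theta<2/(5(k-1))$, for almost all endpoints and for $j$ beyond a threshold depending on them. We need every $\theta<1$ and uniform constants, and we get both by averaging over circular arcs. Proposition \ref{p:ball} is a variant of the constructions of Dinh-Sibony \cite{DS03} and Dinh-Nguy\^en-Truong \cite[Proposition 3.1]{DNT15}, with slightly shrinking balls replacing slicing and the Sibony-Wong extension theorem. The sources of the remaining arguments are indicated where they appear.

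\medskip\noindent
{\bf Outline of the paper.}
Section \ref{s:lifts} contains the two geometric estimates, which do not involve the weight. In Section \ref{s:rho} we prove the Harnack inequality and the convergence of $\lambda^{-n}\Ll^n$. Section \ref{s:properties} derives the other assertions of Theorem \ref{t:main}.

\section{Lifts of paths and inverse branches on balls}\label{s:lifts}

In this section $\delta>0$ is fixed. From Section \ref{ss:path} on, implicit constants depend only on $f$ and $\delta$.

\subsection{Classical facts and a \L ojasiewicz inequality}
The form $(f^j)^*\omega$ is cohomologous to $d^j\omega$. Consequently, the preimage of a line under $f^j$ has area $d^{(k-1)j}$, and $(f^j)_*$ multiplies the mass of a positive closed $(1,1)$-current by $d^{(k-1)j}$.

We will use \emph{Lelong's inequalities} \cite[Chapter III]{Dem}. If $R$ is a positive closed current of bidimension $(p,p)$ on a ball of center $z$ in $\C^l$, then $r^{-2p}\int_{B(z,r)}R\wedge\beta^p$ is non-decreasing in $r$. This quantity is at least $1$ if $R$ is the current of integration on an analytic set of pure dimension $p$ containing $z$.

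The following consequence of {\bf (A)} is known, compare \cite[Corollary 4.4]{DS10b}. We include a proof.

\begin{lemma}\label{l:loj}
For every $\kappa>1$ there is $C\ge1$ such that, for all connected sets $E\subset\P^k$ and all $j\ge1$,
\[
\diam E\le C\big(\diam f^j(E)\big)^{1/(C\kappa^j)}.
\]
\end{lemma}

\begin{proof}
By {\bf (A)}, there is $p$ such that $s:=\kappa^p$ is at least $2$ and bounds all the local degrees of $F:=f^p$. Every point has a neighbourhood $U'$ whose preimage is a disjoint union of open sets $U$, each relatively compact in a chart, such that $F\colon U\to U'$ is a ramified covering of some degree $l\le s$. For a coordinate function $z$ on $U$, the polynomial
\[
W(y,t):=\prod_{b\in U\cap F^{-1}(y)}(t-z(b))
\]
depends holomorphically on $y\in U'$. After shrinking $U'$, it is Lipschitz in $y$, uniformly for $t\in z(U)$.

Let $E\subset U$ be connected, put $r:=\diam F(E)\le 1$ and fix $y\in F(E)$. For $b\in E$ we have $W(F(b),z(b))=0$, hence $|W(y,z(b))|\lesssim r$. So the connected set $z(E)$ is covered by $l$ discs of radius $\lesssim r^{1/s}$, and $\diam z(E)\lesssim r^{1/s}$. Covering $\P^k$ by finitely many sets $U'$, we obtain $\diam E\le C_1(\diam F(E))^{1/s}$ for every connected $E$ such that $F(E)$ is small. After increasing $C_1\geq 1$, this holds for every connected $E$.

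Since $s\ge2$, iteration gives $\diam E\le C_1^2(\diam F^i(E))^{1/s^i}$. Take $i=\lceil j/p\rceil$. Then $s^i\le s\kappa^j$ and $\diam F^i(E)\lesssim\diam f^j(E)$, which proves the lemma.
\end{proof}

\subsection{Lifts of paths}\label{ss:path}
A path avoiding $V_\infty$ has exactly $d^{kj}$ lifts by $f^j$. They define a bijection between the preimages of its two endpoints.

\begin{proposition}\label{p:path}
There is a constant $C_0=C_0(f,\delta)$ such that any two points $x,y\notin V_\infty$ are joined by a path $\gamma$, avoiding $V_\infty$ and of diameter $\dist(x,y)$, with the following property. For every $j\ge1$, at most $C_0e^{4\delta j}d^{(k-1)j}$ lifts of $\gamma$ by $f^j$ have diameter larger than $C_0e^{-\delta j}$.
\end{proposition}

\begin{proof}
Assume $x\ne y$ and let $\ell$ be the line through $x$ and $y$. As $x\notin V_\infty$, the set $\ell\cap V_\infty$ is countable. In a standard chart at a midpoint of $x$ and $y$, we can choose the coordinate $z$ on $\ell$ so that $x=-t$ and $y=t$ with $0<t\le1$. The map $u(w):=t\tanh w$ sends the strip $\{|\mathrm{Im}\,w|<\pi/4\}$ conformally onto the disc $\{|z|<t\}$, whose diameter is $\dist(x,y)$. For $|\theta|<\pi/4$, the circular arc
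\[
\gamma_\theta(s):=u(s+i\theta),\qquad -\infty\le s\le+\infty,
\]
joins $x$ to $y$. It avoids $V_\infty$ for all but countably many $\theta$. For such $\theta$, set
\[
I_j(\theta):=\sum_{\tilde\gamma}\int_\R|\tilde\gamma'(s)|^2\,ds,
\]
where $\tilde\gamma$ runs over the lifts of $\gamma_\theta$ by $f^j$.

Locally, each lift is the restriction of a holomorphic map $h\circ u$, with $h$ an inverse branch of $f^j$. Up to a normalizing constant, $|\tilde\gamma'|^2$ is the factor by which this map multiplies areas. Therefore
\[
\int I_j(\theta)\,d\theta\lesssim\mathrm{area}\,f^{-j}(\ell)=d^{(k-1)j},
\qquad\text{and so}\qquad
\int\sum_{j\ge1}e^{-\delta j}d^{-(k-1)j}I_j(\theta)\,d\theta\lesssim1 .
\]
We can thus choose one $\theta$ such that $\gamma:=\gamma_\theta$ avoids $V_\infty$ and $I_j(\theta)\lesssim e^{\delta j}d^{(k-1)j}$ for all $j\geq 1$.

Fix $j$, and cut each lift into a middle part $\{|s|\le e^{\delta j}\}$ and two ends. If the middle part of $\tilde\gamma$ is longer than $e^{-\delta j}$, the Cauchy-Schwarz inequality shows that $\tilde\gamma$ contributes at least $\frac12e^{-3\delta j}$ to $I_j(\theta)$. The number of such lifts is therefore $\lesssim e^{4\delta j}d^{(k-1)j}$.

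The ends are small for every lift. Indeed, $|\gamma(\pm s)\mp t|\le2e^{-2s}$ for $s\ge0$, so the two ends of $\gamma$ have diameter $\lesssim\exp(-e^{\delta j})$. By Lemma \ref{l:loj} with $\kappa=e^{\delta/2}$, their lifts by $f^j$ have diameter $\lesssim\exp(-e^{\delta j/2}/C)\lesssim e^{-\delta j}$.
\end{proof}

\subsection{Inverse branches on balls}
The following terminology will serve both for paths and for balls.

\begin{definition}\label{d:good}
Suppose we are given $x\notin V_\infty$, an integer $N\ge1$, and sets $D_j\subset f^{-j}(x)$ for $j\ge N$, with
\begin{equation}\label{e:count}
\#D_j\le C_0e^{4\delta j}d^{(k-1)j}.
\end{equation}
For $n\ge N$, a point $a\in f^{-n}(x)$ is \emph{bad} if $f^{n-j}(a)\in D_j$ for some $N\le j\le n$, and \emph{good} otherwise.
\end{definition}

\begin{proposition}\label{p:ball}
After increasing $C_0=C_0(f,\delta)$, the following holds for every large $N$, every $x\notin V_\infty$, and every ball $B$ of center $x$ which is small enough in terms of $x$ and $N$. There are sets $D_j$ as in Definition \ref{d:good} such that every good point of $f^{-n}(x)$, $n\ge N$, is the image of $x$ by an inverse branch $h$ of $f^n$ on $B$ satisfying
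\begin{equation}\label{e:small}
\diam f^{n-j}(h(B))\le e^{-\delta\max(j,N)}\qquad\text{for }0\le j\le n.
\end{equation}
\end{proposition}

\begin{proof}
In a standard chart at $x$, write $B=B(0,r)$ with $r\le1/2$, and put $B_j:=B(0,r+r/j)$. Let $R:=\omega+[V]$. Define the \emph{cost} of an inverse branch $h$ of $f^j$ on $B_j$ by
\[
c(h):=r^{2-2k}\int_{B_j}h^*R\wedge\beta^{k-1}.
\]
These branches have disjoint images, so $\sum_h h^*R\le(f^j)_*R$ on $B_j$. By Lelong's monotonicity,
\[
\sum_hc(h)\le r^{2-2k}\int_{B(0,2r)}(f^j)_*R\wedge\beta^{k-1}
\lesssim\int_{B(0,1)}(f^j)_*R\wedge\beta^{k-1}\lesssim d^{(k-1)j}.
\]
Hence the sets $D_j:=\{h(x): c(h)>e^{-4\delta j}\}$ satisfy \eqref{e:count}.

\begin{claim}
Let $j$ be large in terms of $f$ and $\delta$. If $c(h)\le e^{-4\delta j}$ and $h(B_j)$ lies in the unit ball of a standard chart, then $h(B_{j+1})$ is disjoint from $V$ and has diameter at most $e^{-\delta j}$.
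\end{claim}

To see this, let $z\in B_{j+1}$ and $t:=r/(j(j+1))$, so that $B(z,t)\subset B_j$. If $h(z)\in V$, Lelong's lower bound for $h^{-1}(V)$ gives $c(h)\ge(t/r)^{2k-2}=(j(j+1))^{2-2k}$. This is impossible for large $j$. Next, the squared Hilbert-Schmidt norm $|Dh|^2$, computed in the charts, is subharmonic. Hence
\[
|Dh(z)|^2\lesssim t^{-2k}\int_{B(z,t)}h^*\omega\wedge\beta^{k-1}\lesssim r^{-2}j^{4k}c(h).
\]
So $\diam h(B_{j+1})\lesssim j^{2k}e^{-2\delta j}$, and the Claim follows.

Now fix $N$ large. Since $x\notin V_\infty$, we can take $r$ so small that, for $j\le N$, all the $d^{kj}$ inverse branches of $f^j$ are defined on $B(0,2r)$, with images of diameter at most $e^{-\delta N}$. Let $a\in f^{-n}(x)$ be good, and write $a_j:=f^{n-j}(a)$. We construct by induction, for $N\le j\le n$, an inverse branch $h_j$ of $f^j$ on $B_j$ with $h_j(x)=a_j$, whose image lies in the unit ball of a standard chart. The branch $h_N$ exists by the choice of $r$.

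Given $h_j$, the Claim applies to it because $a_j\notin D_j$. So $h_j(B_{j+1})$ avoids $V$ and has diameter at most $e^{-\delta j}$. The map $f$ is a covering over $\P^k\setminus V$. Thus, if $j<n$, the map $h_j$ lifts on $B_{j+1}$ to a branch $h_{j+1}$ with $h_{j+1}(x)=a_{j+1}$. By Lemma \ref{l:loj}, and since $N$ is large, the image of $h_{j+1}$ lies in the unit ball of a standard chart at $a_{j+1}$. This completes the induction, and the restriction of $h_n$ to $B$ satisfies \eqref{e:small}.
\end{proof}

\section{Existence of the scaling ratio and of the density}\label{s:rho}

\subsection{Main statement and normalization}
From now on, $f$ and $\phi$ are as in Theorem \ref{t:main}. The Schauder-Tychonoff theorem, applied to the map $\nu\mapsto\Ll^*\nu/\sca{\nu,\Ll\1}$ on probability measures, gives a probability measure $m_\phi$ with $\Ll^*m_\phi=\lambda m_\phi$. Here $\lambda=\sca{m_\phi,\Ll\1}\ge d^ke^{\min\phi}$. The goal of this section is the following result.

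\begin{theorem}\label{t:conv}
There is a continuous function $\rho>0$ with $\Ll\rho=\lambda\rho$ and $\sca{m_\phi,\rho}=1$ such that $\lambda^{-n}\Ll^ng\to\sca{m_\phi,g}\rho$ uniformly, for every continuous function $g$.
\end{theorem}

Replacing $\phi$ by $\phi-\log\lambda$ affects neither this statement nor Theorem \ref{t:main}. So \emph{we assume $\lambda=1$ in the rest of the paper}. Then
\[
d^{k-1}e^{\max\phi}\le e^{\Omega(\phi)}/d<1,
\]
and we fix $\delta>0$ such that $\tau:=e^{4\delta}d^{k-1}e^{\max\phi}<1$.

With this choice, bad points carry little weight. Indeed, in the setting of Definition \ref{d:good}, we have for every continuous $g\ge0$
\begin{equation}\label{e:bad}
\sum_{a\in f^{-n}(x)\text{ bad}}e^{S_n\phi(a)}g(a)
\le\sum_{j=N}^n\sum_{b\in D_j}e^{S_j\phi(b)}\Ll^{n-j}g(b)
\le C_0\sum_{j=N}^n\tau^j\norm{\Ll^{n-j}g}.
\end{equation}

\subsection{A Harnack inequality}
Set $M_n:=\max_{0\le i\le n}\norm{\Ll^i\1}$.

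\begin{proposition}\label{p:harnack}
For every $\eps>0$ there are $N,K\ge1$ and $r>0$ such that
\begin{equation}\label{e:harnack}
\Ll^ng(x)\le K\,\Ll^ng(y)+\big(\eps\norm g+K\,m(g,C_0e^{-\delta n})\big)M_n
\end{equation}
for all $n\ge N$, all continuous $g\ge0$ and all $x,y\in\P^k$. If $\dist(x,y)<r$, the same inequality holds with $1+\eps$ in place of $K$.
\end{proposition}

\begin{proof}
Choose $N$ such that
\[
C_0\sum_{j\ge N}\tau^j\le\eps\qquad\text{and}\qquad\sum_{j\ge N}m(\phi,C_0e^{-\delta j})\le\tfrac12\log(1+\eps).
\]
By continuity, we may assume that $x,y\notin V_\infty$. Let $\gamma$ be the path given by Proposition \ref{p:path}. Let $D_j\subset f^{-j}(x)$ consist of the starting points of the lifts of $\gamma$ by $f^j$ which have diameter larger than $C_0e^{-\delta j}$. By \eqref{e:bad}, the bad points contribute at most $\eps\norm gM_n$ to $\Ll^ng(x)$.

Let $a\mapsto a'$ be the bijection $f^{-n}(x)\to f^{-n}(y)$ defined by the lifts of $\gamma$. The points $f^{n-j}(a)$ and $f^{n-j}(a')$ are the endpoints of a lift of $\gamma$ by $f^j$. If $a$ is good, they are at distance at most $C_0e^{-\delta j}$ for $N\le j\le n$. In particular, $g(a)\le g(a')+m(g,C_0e^{-\delta n})$. Moreover, in the sum
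\[
S_n\phi(a)-S_n\phi(a')=\sum_{j=1}^n\big(\phi(f^{n-j}(a))-\phi(f^{n-j}(a'))\big),
\]
the terms with $j\ge N$ add up to at most $\frac12\log(1+\eps)$. The other terms add up to at most $N\Omega(\phi)$. By Lemma \ref{l:loj}, they add up to at most $\frac12\log(1+\eps)$ if $\diam\gamma=\dist(x,y)$ is less than some $r=r(N,\eps)$.

Thus $e^{S_n\phi(a)}\le Ke^{S_n\phi(a')}$ for good $a$, with $K:=(1+\eps)e^{N\Omega(\phi)}$ in general, and with $1+\eps$ instead when $\dist(x,y)<r$. Summing over the good points gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{t:conv}}
We first apply Proposition \ref{p:harnack} three times with $g=\1$. In this case \eqref{e:harnack} reads $\Ll^n\1(x)\le K\Ll^n\1(y)+\eps M_n$. Note that $\sca{m_\phi,\Ll^n\1}=1$ for all $n$.

\smallskip\noindent
{\bf Upper bound.} Take $\eps=1/2$ and integrate in $y$ against $m_\phi$. We get $\norm{\Ll^n\1}\le K+M_n/2$ for $n\ge N$. Since $M_n$ is non-decreasing, it follows that $M_n\le\max(M_N,K+M_n/2)$. Hence $M:=\sup_n M_n$ is finite.

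\smallskip\noindent
{\bf Lower bound.} Take $\eps=1/(2M)$ and a point $x$ with $\Ll^n\1(x)\ge1$. We get $\Ll^n\1\ge1/(2K)$ everywhere, for $n\ge N$.

\smallskip\noindent
{\bf Equicontinuity.} For any $\eps>0$, we have $|\Ll^n\1(x)-\Ll^n\1(y)|\le2\eps M$ when $n\ge N$ and $\dist(x,y)<r$. So the sequence $\Ll^n\1$ is equicontinuous.

\smallskip
By the Arzel\`a-Ascoli theorem, a subsequence of $\frac1n\sum_{i<n}\Ll^i\1$ converges uniformly to a continuous function $\rho$. By the above bounds, $\rho>0$ and $\Ll\rho=\rho$. Also $\sca{m_\phi,\rho}=1$.

\smallskip\noindent
{\bf Convergence.} We use a Doeblin-type argument. Let $g$ be continuous, and let $a_n$ and $b_n$ be the minimum and the maximum of $\Ll^ng/\rho$. As $\Ll$ is positive and fixes $\rho$, the sequence $a_n$ increases to a limit $a$, and $b_n$ decreases to a limit $b\ge a$.

Fix $\eps>0$ and $i\geq 0$. The function $g_i:=\Ll^ig-a_i\rho$ satisfies $0\le g_i\le(b_i-a_i)\rho$. Apply \eqref{e:harnack} to $g_i$, at points $x$ and $y$ where $\Ll^{n+i}g/\rho$ is maximal and minimal respectively. Letting $n\to\infty$, we find
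\[
(b-a_i)\min\rho\le K(a-a_i)\max\rho+\eps M(b_i-a_i)\max\rho .
\]
Letting $i\to\infty$ gives $(b-a)\min\rho\le\eps M(b-a)\max\rho$. Since $\eps$ is arbitrary, $a=b$. So $\Ll^ng\to a\rho$ uniformly, and integration against $m_\phi$ shows that $a=\sca{m_\phi,g}$. \qed

\section{Properties of the equilibrium state}\label{s:properties}

Recall that $\lambda=1$. By the monotone class theorem, $\Ll$ acts on bounded Borel functions, and the identity $\sca{m_\phi,\Ll g}=\sca{m_\phi,g}$ extends to them.

\subsection{The conformal measure and the mixing properties}\label{ss:mixing}
The equidistribution of preimages in Theorem \ref{t:main}(1) is Theorem \ref{t:conv} evaluated at $x$. The next proposition completes the proof of that assertion.

\begin{proposition}\label{p:conformal}
The measure $m_\phi$ is the only conformal measure of $\phi$. Its support is $J$, and $f^{-1}(J)\subset J$.
\end{proposition}

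\begin{proof}
Let $\nu$ be a probability measure with $\Ll^*\nu=\lambda'\nu$. Then $\lambda'^n\sca{\nu,g}=\sca{\nu,\Ll^ng}\to\sca{m_\phi,g}\sca{\nu,\rho}$ for every continuous $g$. Taking $g=\1$ gives $\lambda'=1$ and $\sca{\nu,\rho}=1$. Hence $\nu=m_\phi$.

Suppose $f(a)\in\supp m_\phi$. If $g\ge0$ is continuous and $g(a)>0$, then $\Ll g>0$ near $f(a)$, so $\sca{m_\phi,g}=\sca{m_\phi,\Ll g}>0$. Thus $f^{-1}(\supp m_\phi)\subset\supp m_\phi$. On the other hand, by the equidistribution of preimages, every non-empty closed set $X$ with $f^{-1}(X)\subset X$ contains $\supp m_\phi$. So $\supp m_\phi$ is the smallest such set, and does not depend on $\phi$. For the zero weight the conformal measure is $\mu$, whose support is $J$.
\end{proof}

The probability measure $\mu_\phi:=\rho\,m_\phi$ therefore has support $J$. As in \cite{BD23}, its mixing properties follow from those of the operator $Lg:=\rho^{-1}\Ll(\rho g)$. We have $L\1=\1$, $\sca{\mu_\phi,Lg}=\sca{\mu_\phi,g}$ and $L(g\cdot(v\circ f))=v\,Lg$. Hence
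\begin{equation}\label{e:dual}
\sca{\mu_\phi,g\cdot(v\circ f^n)}=\sca{\mu_\phi,v\,L^ng}
\end{equation}
for bounded Borel functions $g$ and $v$. Taking $g=\1$ shows that $\mu_\phi$ is invariant. By Theorem \ref{t:conv}, $L^ng\to\sca{\mu_\phi,g}$ uniformly when $g$ is continuous.

\begin{proposition}\label{p:mixing}
The measure $\mu_\phi$ is K-mixing: for every $g\in L^2(\mu_\phi)$,
\[
\sup_{\norm v_{L^2(\mu_\phi)}\le1}\big|\sca{\mu_\phi,g\cdot(v\circ f^n)}-\sca{\mu_\phi,g}\sca{\mu_\phi,v}\big|\longrightarrow0 .
\]
It is also mixing of all orders: for bounded Borel functions $g_0,\dots,g_l$ and $0=n_0<\dots<n_l$, the integral $\sca{\mu_\phi,\prod_i g_i\circ f^{n_i}}$ tends to $\prod_i\sca{\mu_\phi,g_i}$ as $\min_i(n_{i+1}-n_i)\to\infty$.
\end{proposition}

\begin{proof}
For continuous $g$, \eqref{e:dual} bounds the supremum by $\norm{L^ng-\sca{\mu_\phi,g}}$, which tends to $0$. Replacing $g$ by $g'$ changes the supremum by at most $2\norm{g-g'}_{L^2(\mu_\phi)}$, so the general case follows by density. For the second assertion, apply the first one to $g=g_0$, $n=n_1$ and the uniformly bounded functions $v=\prod_{i\ge1}g_i\circ f^{n_i-n_1}$, and use induction on $l$.
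\end{proof}

\begin{lemma}\label{l:hypersurface}
The measure $\mu_\phi$ has no mass on hypersurfaces. In particular, $\mu_\phi(V_\infty)=0$.
\end{lemma}

\begin{proof}
Let $Y$ be a hypersurface. Given $x$ and $n$, choose a line $\ell$ through $x$ which is not contained in $f^n(Y)$. The finite set $Y\cap f^{-n}(\ell)$ is cut out on $Y$ by $k-1$ hypersurfaces of degree $d^n$. By B\'ezout's theorem, it has at most $d^{(k-1)n}\deg Y$ points. As it contains $Y\cap f^{-n}(x)$, we get
\[
m_\phi(Y)=\sca{m_\phi,\Ll^n\1_Y}\le\norm{\Ll^n\1_Y}\le\deg Y\cdot\big(d^{k-1}e^{\max\phi}\big)^n\max_a\deg(f^n,a).
\]
The right-hand side tends to $0$ by {\bf (A)}.
\end{proof}

\subsection{The pressure and the variational characterization}
We start with an upper bound for the pressure. The proof is Gromov's volume argument \cite{Gro03}, which was adapted to weights in \cite[Theorem 6.1]{UZ13}.

\begin{lemma}\label{l:gromov}
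Let $\psi$ be a continuous weight with $\Omega(\psi)\le\log d$. If $\Ll_\psi^p\rho\le A\rho$ for some $p\ge1$ and $A>0$, then $pP(\psi)\le\log A$.
\end{lemma}

\begin{proof}
By the variational principle \cite[Theorem 9.10]{Wal82},
\[
P(\psi)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log\sup_E\sum_{x\in E}e^{S_n\psi(x)},
\]
where $E$ runs over the $(n,2\eps)$-separated sets. For such a set, the Bowen balls
\[
B_n(x):=\{y:\dist(f^i(x),f^i(y))<\eps\text{ for }0\le i<n\},\qquad x\in E,
\]
are disjoint. Put $\alpha_n:=\sum_{i<n}(f^i)^*\omega$. Apply Lelong's lower bound to the graph $\{(y,f(y),\dots,f^{n-1}(y))\}$, in the product of standard charts at the points $f^i(x)$. This gives $\int_{B_n(x)}\alpha_n^k\gtrsim\eps^{2k}$ for small $\eps$, with a constant depending only on $k$. Hence
\[
\sum_{x\in E}e^{S_n\psi(x)}\lesssim\eps^{-2k}e^{n\,m(\psi,\eps)}\int e^{S_n\psi}\alpha_n^k .
\]

Expand $\alpha_n^k$ into $n^k$ terms $(f^{i_1})^*\omega\wedge\dots\wedge(f^{i_k})^*\omega$. With $i:=\min_l i_l$, such a term equals $(f^i)^*\Theta$, where $\Theta$ is a positive form of mass $d^{\sum_l(i_l-i)}\le d^{(k-1)(n-i)}$. So its contribution to the last integral is at most
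\[
e^{(n-i)\max\psi}\int(\Ll_\psi^i\1)\,\Theta\le\big(d^{k-1}e^{\max\psi}\big)^{n-i}\norm{\Ll_\psi^i\1}\le\norm{\Ll_\psi^n\1}.
\]
The second inequality holds because $\Ll_\psi\1\ge d^ke^{\min\psi}\ge d^{k-1}e^{\max\psi}$. Finally, the hypothesis implies that $\norm{\Ll_\psi^n\1}=O(A^{n/p})$, and the lemma follows.
\end{proof}

In the next proof, the lower bound for the entropy is the classical Jacobian inequality \cite{Par69}. The uniqueness is a one-sided form of the usual argument by differentiability of the pressure \cite{PU10}. Since we differentiate at a fixed time $n$, we need no information on how $\rho$ and $m_\phi$ depend on the weight.

\begin{proposition}\label{p:equilibrium}
We have $P(\phi)=0=\log\lambda$, and $\mu_\phi$ is the only equilibrium state of $\phi$.
\end{proposition}

\begin{proof}
Lemma \ref{l:gromov} gives $P(\phi)\le0$. Cut $\P^k\setminus V$ into countably many Borel sets, each contained in a ball avoiding $V$, and number the $d^k$ inverse branches of $f$ on each of these balls. Grouping the images of the pieces by number, we get a finite partition $\xi$ of $\P^k\setminus f^{-1}(V)$ such that $f$ is injective on each atom. By Lemma \ref{l:hypersurface}, $\xi$ is a partition of $\P^k$ up to a $\mu_\phi$-null set.

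Let $\mathcal B$ be the Borel $\sigma$-algebra. By \eqref{e:dual}, the conditional probability of an atom $X$ given $f^{-1}\mathcal B$ is $(L\1_X)\circ f$. On $X$, this function equals $e^\phi\rho/(\rho\circ f)$. Writing $H$ for the conditional entropy with respect to $\mu_\phi$ and using \cite[Theorem 4.14]{Wal82}, we obtain
\[
\Ent_f(\mu_\phi)\ge H\Big(\xi\,\Big|\bigvee_{i\ge1}f^{-i}\xi\Big)\ge H(\xi\,|\,f^{-1}\mathcal B)
=-\Big\langle\mu_\phi,\log\frac{e^\phi\rho}{\rho\circ f}\Big\rangle=-\sca{\mu_\phi,\phi}.
\]
So $P(\phi)=0$, and $\mu_\phi$ is an equilibrium state.

Let $\nu$ be any equilibrium state, and fix a continuous function $g$ and an integer $n\ge1$. As $t\to0^+$, we have uniformly on $\P^k$
\[
\rho^{-1}\Ll_{\phi+tg}^n\rho=L^n(e^{tS_ng})=1+t\sum_{i=1}^nL^ig+O(t^2).
\]
For small $t>0$, Lemma \ref{l:gromov} applies to $\phi+tg$. Since $\Ent_f(\nu)+\sca{\nu,\phi}=0$, it gives
\[
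t\sca{\nu,g}\le P(\phi+tg)\le t\max_{\P^k}\Big(\frac1n\sum_{i=1}^nL^ig\Big)+O(t^2).
\]
Divide by $t$, let $t\to0$, and then let $n\to\infty$. We get $\sca{\nu,g}\le\sca{\mu_\phi,g}$. The same holds for $-g$, so $\nu=\mu_\phi$.
\end{proof}

\subsection{Repelling periodic points and end of the proof of Theorem \ref{t:main}}
Assertions (1) and (2) are now proved. For (3) we follow \cite{Lyu83,BrD99} and find periodic points as fixed points of inverse branches which send a ball $B$ into itself. The bad points landing in $B$ must be negligible compared with $\mu_\phi(B)$. In \cite{BD23} this is arranged by composing two families of branches. Here it follows from \eqref{e:bad}.

\begin{lemma}\label{l:local}
Let $0<\eps<1$ and $x\in J\setminus V_\infty$. There are a ball $B$ of center $x$ and sets $Q_n\subset B\cap J$ of repelling periodic points of period $n$ with the following property. The measures $\nu_n:=\sum_{y\in Q_n}e^{S_n\phi(y)}\delta_y$ have bounded mass, and each of their limit values $\nu$ satisfies
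\[
(1-\eps)\mu_\phi\le\nu\le(1+\eps)\mu_\phi\qquad\text{on }B.
\]
\end{lemma}

\begin{proof}
Take $N$, $B$ and $D_j$ as in Proposition \ref{p:ball}. For $n\geq N$ and a good point $a\in f^{-n}(x)$, let $h_a$ be the corresponding inverse branch. If $h_a(B)\Subset B$, then $h_a$ strictly contracts the Kobayashi metric of $B$. It then has a unique fixed point $y_a$, which is attracting for $h_a$ and hence repelling for $f^n$. We have $y_a=\lim_{l\to\infty}h_a^l(x)\in J$, because $f^{-1}(J)\subset J$. The points $y_a$ are distinct, because the branches have disjoint images. Let $Q_n$ be the set of these points, and put $Q_n:=\varnothing$ for $n<N$.

By \eqref{e:small}, we have $\dist(y_a,a)\le e^{-\delta n}$ and
\[
|S_n\phi(y_a)-S_n\phi(a)|\le\eta_N:=\sum_{j\ge1}m\big(\phi,e^{-\delta\max(j,N)}\big).
\]
By dominated convergence, $\eta_N\to0$ as $N\to\infty$. Also, the mass of $\nu_n$ is at most $e^{\eta_N}M$.

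Let $\chi\ge0$ be continuous with compact support in $B$, and put
\[
G_n:=\sum_{a\in f^{-n}(x)\text{ good}}e^{S_n\phi(a)}\chi(a).
\]
For large $n$, every good point $a$ in $\supp\chi$ satisfies $h_a(B)\Subset B$, since $\diam h_a(B)\le e^{-\delta n}$. As $\chi$ is uniformly continuous, it follows that
\[
e^{-\eta_N}G_n-o(1)\le\sca{\nu_n,\chi}\le e^{\eta_N}G_n+o(1).
\]
On the other hand, \eqref{e:bad} gives
\[
0\le\Ll^n\chi(x)-G_n\le C_0\sum_{j=N}^n\tau^j\norm{\Ll^{n-j}\chi}.
\]
By Theorem \ref{t:conv}, $\Ll^n\chi(x)$ tends to $\rho(x)\sca{m_\phi,\chi}$. By the same theorem and dominated convergence, the right-hand side tends to $\eta_N'\sca{m_\phi,\chi}$, where $\eta_N':=C_0\norm\rho\,\tau^N/(1-\tau)$. Therefore every limit value $\nu$ satisfies
\[
e^{-\eta_N}\big(\rho(x)-\eta_N'\big)m_\phi\le\nu\le e^{\eta_N}\rho(x)\,m_\phi\qquad\text{on }B.
\]
It remains to choose $N$ large, and then $B$ so small that $\rho/\rho(x)$ is close to $1$ on $B$.
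\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
Fix $0<\eps<1$. For each $x\in J\setminus V_\infty$, take the ball $B$ of Lemma \ref{l:local} and a concentric ball $B'\Subset B$ with $\mu_\phi(\partial B')=0$. Countably many of the balls $B'$ cover $J\setminus V_\infty$, which has full measure by Lemma \ref{l:hypersurface}. So finitely many of them, say $B_1',\dots,B_l'$, have a union of measure larger than $1-\eps$. The open sets
\[
U_i:=B_i'\setminus\bigcup_{i'<i}\overline{B_{i'}'}
\]
are disjoint, have $\mu_\phi$-null boundaries, and have total measure larger than $1-\eps$.

Let $Q_n^i$ be the sets given by Lemma \ref{l:local} for the $i$-th ball, and define $P_n^\eps:=\bigcup_i(Q_n^i\cap U_i)$. By that lemma, the measures $\sum_{y\in P_n^\eps}e^{S_n\phi(y)}\delta_y$ have bounded mass. Each of their limit values is carried by $\bigcup_iU_i$ and lies between $(1-\eps)\mu_\phi$ and $(1+\eps)\mu_\phi$ there. It thus differs from $\mu_\phi$ by a measure of total variation at most $2\eps$. The weak topology is metrizable on measures of bounded mass, so the sets $P_n:=P_n^{\eps_n}$ satisfy assertion (3) if $\eps_n$ tends to $0$ slowly enough.
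\end{proof}

\end{document}
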